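\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\om}{\omega}

\begin{document}

\title[Quasimorphisms from bounded classes]{Quasimorphisms on Hamiltonian groups from bounded cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

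\begin{abstract}
To every bounded class in the second cohomology of a closed symplectically
aspherical manifold we associate a quasimorphism on the group of
Hamiltonian diffeomorphisms. We use it to show that the continuity
criterion of Entov, Polterovich and Py fails in every even dimension
greater than two. We also extend from surfaces to higher dimensions
Py's theorem on the Calabi invariant and the theorem of Kawasaki, Kimura,
Matsushita and Mimura on the fluxes of commuting symplectic diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension
$2n$. For $n=1$, M.~Entov, L.~Polterovich and P.~Py \cite{EPP} proved
that a homogeneous quasimorphism on the group $\Ham(M,\om)$ of
Hamiltonian diffeomorphisms is $C^0$-continuous if and only if it
vanishes on the subgroup $\Ham(U)$ for every disc $U$ of sufficiently
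small area. They asked whether this criterion generalises to higher
dimensions. The next theorem says that it does not, even if balls of all
sizes are allowed.

\begin{theorem}\label{T:main}
Let $(M,\om)$ be a product of $n\geq 2$ closed symplectic surfaces of
genus at least two. There is a homogeneous quasimorphism on
$\Ham(M,\om)$ which vanishes on $\Ham(U)$ for every open ball
$U\subset M$ and is unbounded on every $C^0$-neighbourhood of the identity.
\end{theorem}

A real function $\tau$ on a group is a {\bf quasimorphism} if
$\tau(gh)-\tau(g)-\tau(h)$ is bounded. It is {\bf homogeneous} if
$\tau(g^k)=k\tau(g)$ for all integers $k$. By an {\bf open ball} we mean
any open subset diffeomorphic to $\R^{2n}$. The group $\Ham(U)$ consists
of the diffeomorphisms generated by Hamiltonians $H_t$ with compact
support in $U$. If $U$ is an open ball, it carries the
{\bf Calabi homomorphism}
$$
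\Cal(g):=\int_0^1\!\!\int_M H_t\,\om^n\,dt.
$$

\subsection{Bounded classes and the Calabi invariant}

A class $b\in H^2(M;\R)$ is {\bf bounded} if it is the image of a class
in $H^2(\pi_1(M);\R)$ represented by a bounded cocycle. This is the same
as being represented by a bounded singular cocycle. Pullbacks of bounded
classes are bounded, and on a closed negatively curved manifold every
class of degree two is bounded (see Gromov \cite{Gromov}). We define the
{\bf trace} of $b$ to be
$$
\tr(b):=n\,\frac{\langle b\,[\om]^{n-1},[M]\rangle}{\langle[\om]^n,[M]\rangle}.
$$
We call $(M,\om)$ {\bf symplectically aspherical} if $[\om]$ vanishes on
$\pi_2(M)$. No condition is put on the first Chern class.

Theorem \ref{T:main} is a consequence of the following construction.
Here $\phi_H^t$ denotes the flow of a Hamiltonian $H$. We write $\phi_H$
for the element of the universal cover $\widetilde{\Ham}(M,\om)$
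represented by this flow for $0\leq t\leq 1$.

\begin{theorem}\label{T:construction}
There is a linear map $b\mapsto\tau_b$ from the space of bounded classes
in $H^2(M;\R)$ to the space of homogeneous quasimorphisms on
$\widetilde{\Ham}(M,\om)$ with the following properties.
\begin{enumerate}
\item
Let $U\subset M$ be a connected open set such that $\pi_1(U)\to\pi_1(M)$
is trivial. If $H_t$ has compact support in $U$ then
$$
\tau_b(\phi_H)=\tr(b)\int_0^1\!\!\int_M H_t\,\om^n\,dt.
$$
\item
Let $n\geq 2$ and let $S\subset M$ be a closed connected embedded
symplectic surface. There are functions $H_j\colon M\to\R$ with supports
shrinking to $S$ and with $\int_MH_j\,\om^n=1$ such that
$\phi_{H_j}^t\to\operatorname{Id}$ in the $C^0$-topology, uniformly in
$t\in\R$, and
$$
\lim_{j\to\infty}\tau_b(\phi_{H_j})
=\tr(b)-\frac{\langle b,[S]\rangle}{\langle[\om],[S]\rangle}.
$$
\item
If $(M,\om)$ is symplectically aspherical then $\tau_b$ descends to
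$\Ham(M,\om)$.
\end{enumerate}
\end{theorem}

A bounded class vanishes on $\pi_2(M)$, and $\tr[\om]=n$. Thus we obtain
the following.

\begin{corollary}\label{C:calabi}
If the class $[\om]$ is bounded then $\frac1n\tau_{[\om]}$ is a
homogeneous quasimorphism on $\Ham(M,\om)$ which restricts to the Calabi
homomorphism on $\Ham(U)$ for every open ball $U\subset M$.\qed
\end{corollary}

The first quasimorphisms extending the Calabi homomorphism were
constructed by Entov and Polterovich \cite{EP}. Their method needs a field
summand in quantum homology, so it does not apply to symplectically
aspherical manifolds (see the survey \cite{Entov}). For $n=1$, the
existence of a quasimorphism as in Corollary \ref{C:calabi} is due to Py
\cite{Py}.

\begin{remark}
The corollary concerns balls. It does not give the property considered in
\cite{EP}, where the quasimorphism is required to agree with the Calabi
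invariant on displaceable sets. In a product of at least two surfaces of
higher genus, a factor $S$ is displaceable, and the limit in Theorem
\ref{T:construction}\,(2) for $\frac1n\tau_{[\om]}$ is $1-\frac1n$ rather
than~$1$.
\end{remark}

\subsection{Continuity properties}

The difference between the first two formulae in Theorem
\ref{T:construction} is what makes the criterion fail. The same happens
on many manifolds other than products.

\begin{theorem}\label{T:discontinuous}
Let $(M,\om)$ be symplectically aspherical of dimension at least four and
let $b\neq 0$ be a bounded class with $\tr(b)=0$. Then $\tau_b$ vanishes
on $\Ham(U)$ for every open ball $U$ and is unbounded on every
$C^0$-neighbourhood of the identity.
\end{theorem}

Consider the space of homogeneous quasimorphisms on $\Ham(M,\om)$ which
vanish on all balls, taken modulo the continuous ones among them. If $M$
is as in the theorem and its bounded classes form a space of dimension
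$d$, then this quotient has dimension at least $d-1$.

\begin{example}
Let $M$ be a closed complex hyperbolic surface. Then
$d=b_2(M)\geq\chi(M)-2$. The Euler characteristic is positive and the
fundamental group is residually finite. So, by passing to finite covers,
we get four-manifolds for which the above quotient has arbitrarily large
dimension.
\hfill$\diamondsuit$
\end{example}

\subsection{Commuting symplectic diffeomorphisms}

Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM} used Py's
quasimorphism to prove that, on a closed surface of genus at least two,
the fluxes of two commuting elements of the identity component
$\Symp_0(M,\om)$ have zero cup product. Related constraints in higher
dimensions were derived from Shelukhin's quasimorphism in \cite{KKMMM}.
We get one constraint from each bounded class.

\begin{theorem}\label{T:flux}
Suppose that $[\om]$ is bounded. Let $f,g\in\Symp_0(M,\om)$ commute and
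let $a,a'\in H^1(M;\R)$ be the fluxes of symplectic isotopies from the
identity to $f$ and $g$. Then $a\,a'\,[\om]^{n-1}=0$. If $n\geq2$ then
moreover
$$
b\,a\,a'\,[\om]^{n-2}=0
$$
for every bounded class $b\in H^2(M;\R)$.
\end{theorem}

In particular, $a\,a'=0$ if $M$ is a negatively curved K\"ahler manifold.
The proofs of these two statements are in Section \ref{S:applications}.

\section{Definition of the quasimorphism}\label{S:definition}

Our reference for the standard facts about Hamiltonian isotopies, the
flux homomorphism and Hamiltonian fibrations is \cite{MS}. The vector
field of a Hamiltonian $H$ is defined by $i_{X_H}\om=dH$. For a one-form
$\lambda$ and a vector field $X$ we have
\begin{equation}\label{Eq:contraction}
\lambda(X)\,\om^n=n\,\lambda\wedge i_X\om\wedge\om^{n-1}.
\end{equation}
If $H$ has compact support in the domain of $\lambda$, integration by
parts gives
\begin{equation}\label{Eq:parts}
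\int\lambda(X_H)\,\om^n=n\int H\,d\lambda\wedge\om^{n-1}.
\end{equation}
Let $p\colon\widetilde M\to M$ be the universal cover and let $\Gamma$ be
its group of deck transformations. We keep the symbol $\om$ for $p^*\om$.

\subsection{The choice of a primitive}

\begin{lemma}\label{L:primitive}
Let $b\in H^2(M;\R)$ be bounded. There exist a closed two-form $\beta$
representing $b$, a one-form $\alpha$ on $\widetilde M$ with
$d\alpha=p^*\beta$, and a constant $C$ such that
\begin{enumerate}
\item
$n\,\beta\wedge\om^{n-1}=\tr(b)\,\om^n$;
\item
$\left|\int_\ell(\gamma^*\alpha-\alpha)\right|\leq C$ for every
$\gamma\in\Gamma$ and every path $\ell$ in $\widetilde M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_0$ be any representative of $b$. The form
$\tr(b)\,\om^n-n\,\beta_0\wedge\om^{n-1}$ has integral zero and hence is
exact. Multiplication by $\om^{n-1}$ is an isomorphism from one-forms to
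$(2n-1)$-forms, so a primitive can be written as
$n\,\lambda\wedge\om^{n-1}$. Then $\beta:=\beta_0+d\lambda$ satisfies (1).

Since $b$ comes from the cohomology of $\Gamma$, there is a one-form
$\alpha_0$ with $d\alpha_0=p^*\beta$. As $\widetilde M$ is simply
connected, there are functions $k_\gamma$ with
$dk_\gamma=\gamma^*\alpha_0-\alpha_0$. The function
$$
G(\gamma,\delta):=k_\gamma\circ\delta+k_\delta-k_{\gamma\delta}
$$
is constant on $\widetilde M$. This is the two-cocycle of Ismagilov, Losik
and Michor \cite{ILM} for the form $p^*\beta$. Its class is sent to $b$ by
the natural map $H^2(\Gamma;\R)\to H^2(M;\R)$. This is proved by Gal and
K\k edra in \cite[Theorem 3.3]{GK}. They state it for a symplectic form,
but nondegeneracy is not used in identifying the class.

The map $H^2(\Gamma;\R)\to H^2(M;\R)$ is injective, so $G$ is cohomologous
to a bounded cocycle. Adding constants to the functions $k_\gamma$
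changes $G$ by an arbitrary coboundary. We may therefore assume that $G$
is bounded.

Choose a smooth compactly supported function $\chi\geq0$ on
$\widetilde M$ such that $\sum_{\delta\in\Gamma}\chi(\delta^{-1}x)=1$ for
all $x$, and put
$$
u(x):=\sum_{\delta\in\Gamma}\chi(\delta^{-1}x)\,k_\delta(\delta^{-1}x).
$$
Substituting $\gamma\delta$ for $\delta$, we get
\begin{align*}
u(\gamma x)
&=\sum_\delta\chi(\delta^{-1}x)\,k_{\gamma\delta}(\delta^{-1}x)\\
&=k_\gamma(x)+u(x)-\sum_\delta\chi(\delta^{-1}x)\,G(\gamma,\delta).
\end{align*}
Let $\alpha:=\alpha_0-du$. Then $\gamma^*\alpha-\alpha$ is the
differential of the function
$x\mapsto\sum_\delta\chi(\delta^{-1}x)\,G(\gamma,\delta)$, whose absolute
value is at most $\sup|G|$. So (2) holds with $C=2\sup|G|$.
\end{proof}

The conditions of the lemma are preserved under linear combinations. We
choose $\beta$ and $\alpha$ for each element of a basis of the space of
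bounded classes and extend the choice linearly.

\subsection{Averaging over trajectories}

All isotopies start at the identity. Let $\mathbf g=\{g_t\}_{t\in[0,1]}$
be a symplectic isotopy and let $\tilde g_t$ be its lift to
$\widetilde M$ starting at the identity. The lift commutes with $\Gamma$.
For $x\in\widetilde M$, let $A_{\mathbf g}(x)$ be the integral of $\alpha$
along the trajectory $t\mapsto\tilde g_t(x)$. Fix a relatively compact
Borel fundamental domain $F\subset\widetilde M$ and define
$$
T(\mathbf g):=\int_FA_{\mathbf g}\,\om^n.
$$

By Lemma \ref{L:primitive}\,(2) we have
$|A_{\mathbf g}(\gamma x)-A_{\mathbf g}(x)|\leq C$. Hence a different
choice of $F$ changes $T(\mathbf g)$ by at most $D:=C\int_M\om^n$.

Let $\mathbf g*\mathbf h$ be the isotopy which first follows $h_t$ and
then $g_th_1$, reparametrised so as to be smooth. Then
$A_{\mathbf g*\mathbf h}=A_{\mathbf h}+A_{\mathbf g}\circ\tilde h_1$. The
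map $\tilde h_1$ preserves the volume and takes $F$ to another fundamental
domain. It follows that
\begin{equation}\label{Eq:defect}
|T(\mathbf g*\mathbf h)-T(\mathbf g)-T(\mathbf h)|\leq D.
\end{equation}

To see how $T$ changes under homotopies, we introduce the skew-symmetric
bilinear form
$$
B_b(a,a'):=n\tr(b)\,\langle a\,a'\,[\om]^{n-1},[M]\rangle
-n(n-1)\,\langle b\,a\,a'\,[\om]^{n-2},[M]\rangle
$$
on $H^1(M;\R)$. The second term is omitted when $n=1$.

\begin{lemma}\label{L:lichnerowicz}
For symplectic vector fields $X$ and $Y$ on $M$ we have
$$
\int_M\beta(Y,X)\,\om^n=B_b\big([i_Y\om],[i_X\om]\big).
$$
\end{lemma}

\begin{proof}
The form $\beta\wedge i_Y(\om^n)$ vanishes for degree reasons. Contracting
it with $X$ gives the first equality in
\begin{align*}
\beta(Y,X)\,\om^n
&=\beta\wedge i_Xi_Y(\om^n)\\
&=n\,\om(Y,X)\,\beta\wedge\om^{n-1}
-n(n-1)\,\beta\wedge i_Y\om\wedge i_X\om\wedge\om^{n-2}.
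\end{align*}
By Lemma \ref{L:primitive}\,(1) and formula \eqref{Eq:contraction}, the
first term in the last line equals
$$
\tr(b)\,\om(Y,X)\,\om^n=n\tr(b)\,i_Y\om\wedge i_X\om\wedge\om^{n-1}.
$$
It remains to integrate over $M$.
\end{proof}

If $\mathbf g$ is generated by the vector field $X_t$, its
{\bf flux curve} is
$$
c(t):=\int_0^t[i_{X_r}\om]\,dr\in H^1(M;\R).
$$
Thus $c(1)=\Flux(\mathbf g)$. Put
$$
T'(\mathbf g):=T(\mathbf g)-\frac12\int_0^1B_b\big(c(t),\dot c(t)\big)\,dt.
$$

\begin{proposition}\label{P:homotopy}
The number $T'(\mathbf g)$ depends only on the homotopy class of
$\mathbf g$ with fixed endpoints.
\end{proposition}

\begin{proof}
Let $\mathbf g_s=\{g_{s,t}\}$ be a smooth homotopy with fixed endpoints.
Let $X$ and $Y$ be the symplectic vector fields defined by
$\partial_tg_{s,t}=X\circ g_{s,t}$ and $\partial_sg_{s,t}=Y\circ g_{s,t}$.
Apply the Stokes theorem to each square $(s,t)\mapsto\tilde g_{s,t}(x)$
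and integrate over $x\in F$. Since $g_{s,t}$ preserves the volume, Lemma
\ref{L:lichnerowicz} gives
$$
T(\mathbf g_1)-T(\mathbf g_0)
=\int_0^1\!\!\int_0^1B_b\big([i_Y\om],[i_X\om]\big)\,ds\,dt.
$$

Let $c(s,\cdot)$ be the flux curve of $\mathbf g_s$. The vector field
$\partial_sX-\partial_tY$ is, up to sign, the bracket of two symplectic
vector fields, so it is Hamiltonian. As $Y=0$ for $t=0$, we get
$\partial_sc=[i_Y\om]$. The right hand side above is therefore the
integral of $B_b(\partial_sc,\partial_tc)\,ds\wedge dt$ over the unit
square. This two-form is the differential of $\frac12B_b(c,dc)$, and $c$
is constant on the sides $t=0$ and $t=1$. Another application of the
Stokes theorem yields $T'(\mathbf g_1)=T'(\mathbf g_0)$.
\end{proof}

The flux curve of a Hamiltonian isotopy is zero, so $T'=T$ on such
isotopies. By Proposition \ref{P:homotopy} and inequality
\eqref{Eq:defect}, $T$ defines a quasimorphism on
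$\widetilde{\Ham}(M,\om)$. We define $\tau_b$ to be its homogenisation:
$$
\tau_b(g):=\lim_{k\to\infty}\frac{T(g^k)}{k}.
$$
It is linear in $b$ and independent of the fundamental domain $F$.

\begin{remark}
The idea of averaging over trajectories goes back to Polterovich
\cite{Polterovich}, who starts from a quasimorphism on $\pi_1(M)$, and to
Py \cite{Py}, who uses the hyperbolic geometry of a surface. Brandenbursky
and Marcinkowski \cite{BM} average bounded classes of $\pi_1(M)$ to get
bounded classes of groups of measure preserving transformations. The
integral in Lemma \ref{L:lichnerowicz} is known as the Lichnerowicz
cocycle (see Vizman \cite{Vizman} for cocycles on symplectic vector
fields). Its vanishing on Hamiltonian vector fields is the reason why we
obtain a quasimorphism even when $b\neq0$.
\end{remark}

\section{Proofs of the results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:construction}\,(1)}

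Let $K\subset U$ be a compact set containing the supports of all $H_t$.
By the hypothesis on $U$, there is an open set
$\widetilde U\subset\widetilde M$ which $p$ maps diffeomorphically onto
$U$. Choose $F$ so that it contains the lift of $K$ to $\widetilde U$.
The other points of $F$ do not move.

The restriction of $\alpha$ to $\widetilde U$ defines a primitive
$\lambda$ of $\beta$ on $U$. Using the invariance of the volume, formula
\eqref{Eq:parts} and Lemma \ref{L:primitive}\,(1), we compute
\begin{align*}
T(\phi_H)&=\int_0^1\!\!\int_U\lambda(X_{H_t})\,\om^n\,dt\\
&=n\int_0^1\!\!\int_UH_t\,\beta\wedge\om^{n-1}\,dt
=\tr(b)\int_0^1\!\!\int_MH_t\,\om^n\,dt.
\end{align*}
The same computation for the $k$-fold concatenation gives
$T(\phi_H^{\,k})=k\,T(\phi_H)$, and the statement follows.\qed

\subsection{Proof of Theorem \ref{T:construction}\,(2)}

Equip the symplectic normal bundle of $S$ with a compatible Hermitian
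structure. The symplectic neighbourhood theorem identifies a closed
neighbourhood $N$ of $S$ with a small disc bundle $\pi\colon N\to S$ in
it, in such a way that the following hold. The fibres are symplectically
orthogonal to $S$ at the points of $S$, and the Hamiltonian flow of the
squared norm $I=|z|^2$ rotates each fibre.

Let $r:=\langle b,[S]\rangle/\langle[\om],[S]\rangle$ and
$\sigma:=\pi^*(\om|_S)$. Since $N$ deformation retracts onto $S$, there is
a one-form $\lambda$ on $N$ such that
$$
\beta=r\sigma+d\lambda.
$$
Define a function $\varphi$ on $N$ by
$n\,\sigma\wedge\om^{n-1}=\varphi\,\om^n$. The orthogonality of the fibres
implies that $\varphi=1$ on $S$.

Let $H=h\circ I$ have support in the interior of $N$. Every trajectory of
$H$ in $N$ stays in one fibre. The fibres are balls, so they lift to
$\widetilde M$. The form $\alpha-p^*\lambda$ is closed on each lifted
fibre, because $\sigma$ vanishes on the fibres. Thus its integral along a
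trajectory equals its integral along the straight segment in the fibre
with the same endpoints. By compactness, these integrals are bounded by a
constant independent of the starting point $x\in F$ and of the duration
of the trajectory. Consequently
$$
T(\phi_H^{\,k})=k\int_N\lambda(X_H)\,\om^n+O(1)
\qquad\text{as }k\to\infty.
$$
Formula \eqref{Eq:parts} now gives
$$
\tau_b(\phi_H)=n\int_NH\,(\beta-r\sigma)\wedge\om^{n-1}
=\int_NH\,\big(\tr(b)-r\varphi\big)\,\om^n.
$$

For large $j$, choose $H_j=h_j\circ I\geq0$ with support in
$\{I\leq1/j\}$ and with integral one. Since $\varphi$ is continuous and
equal to one on $S$, the last formula shows that
$\tau_b(\phi_{H_j})\to\tr(b)-r$. For every $t$, the diffeomorphism
$\phi^t_{H_j}$ preserves each fibre of $\{I\leq1/j\}$ and is the identity
elsewhere. The diameters of these fibres tend to zero uniformly, which
proves the $C^0$-convergence.\qed

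\subsection{Proof of Theorem \ref{T:construction}\,(3)}

We need two known facts about a loop of Hamiltonian diffeomorphisms of a
closed symplectically aspherical manifold. First, its orbits are
contractible \cite[Corollary 9.1.2]{MSJ}. Second, if its Hamiltonian is
normalised to have mean zero, then the action of every orbit is zero. The
latter is due to Schwarz \cite{Schwarz} when $c_1$ also vanishes on
$\pi_2$, and to McDuff \cite[Proposition 3.1\,(i) and its proof]{McDuff}
in general (see also the proof of \cite[Theorem 1.4]{GK}). We restate it
in terms of fibrations.

\begin{lemma}\label{L:coupling}
Let $P\to S^2$ be a smooth bundle with fibre $M$. Let $\Theta$ be a closed
two-form on $P$ whose restriction to every fibre is symplectic and
vanishes on $\pi_2(M)$. If $\Theta$ has integral zero over some section
then $\int_P\Theta^{n+1}=0$.
\end{lemma}

\begin{proof}
The form $\Theta$ makes $P$ a Hamiltonian fibration
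\cite[Chapter 6]{MS}, so $P$ is obtained by clutching along a Hamiltonian
loop. Let $u\in H^2(P;\R)$ be the coupling class, that is, the extension
of the symplectic class of the fibre which satisfies $u^{n+1}=0$. Its
value on a section is, up to sign, the action of an orbit of the loop with
respect to the normalised Hamiltonian. So this value is zero. By the Wang
sequence, $[\Theta]-u$ is pulled back from $S^2$. It vanishes on a
section, and hence $[\Theta]=u$.
\end{proof}

The subgroup $\pi_1(\Ham(M,\om))$ is central in the universal cover, and a
homogeneous quasimorphism is additive on commuting elements. It therefore
suffices to show that $T(\mathbf g)=0$ for every Hamiltonian loop
$\mathbf g=\{g_t\}_{t\in S^1}$, where $S^1=\R/\mathbf Z$. We shall
express $T(\mathbf g)$ as an integral over the associated fibration and
then perturb the symplectic form of the fibre, as in Lalonde, McDuff and
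Polterovich \cite{LMP}.

Let $H_t$ be the normalised Hamiltonian of $\mathbf g$ and define
$\Psi\colon S^1\times M\to M$ by $\Psi(t,x)=g_t(x)$. We use the same
symbol for a form on $M$ and for its pullback by a projection onto $M$.
Since the orbits are contractible, $\Psi$ lifts to the map
$\widetilde\Psi(t,x)=\tilde g_t(x)$ on $S^1\times\widetilde M$. For the
same reason, $\Psi$ and the projection induce the same homomorphism of
fundamental groups.

Let $\eta$ be either of the forms $\beta$ and $\om$. Let $\nu$ be a
primitive of $p^*\eta$, with $\nu=\alpha$ if $\eta=\beta$. The class
$[\eta]$ comes from $H^2(\Gamma;\R)$, and so
$$
\Psi^*\eta-\eta=d\theta_\eta
$$
for a one-form $\theta_\eta$ on $S^1\times M$. The form
$\widetilde\Psi^*\nu-\nu-\theta_\eta$ on $S^1\times\widetilde M$ is
closed, so its integral over $S^1\times\{x\}$ does not depend on $x$. After
adding a constant multiple of $dt$ to $\theta_\eta$ we have
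\begin{equation}\label{Eq:theta}
\int_{S^1\times\{p(x)\}}\theta_\eta=\int_{\tilde g_t(x)}\nu
\qquad\text{for all }x\in\widetilde M.
\end{equation}

For $\eta=\om$ we have $\Psi^*\om-\om=dt\wedge d(H_t\circ g_t)$. So we can
take $\theta_\om=(\kappa-H_t\circ g_t)\,dt$ with a constant $\kappa$. By
\eqref{Eq:theta}, $\kappa$ is the action of the orbits, which is zero. Thus
$$
\theta_\om=-(H_t\circ g_t)\,dt.
$$

Let $P\to S^2$ be obtained from $D_+\times M$ and $D_-\times M$, where
$D_\pm$ are discs, by gluing $(t,x)\in\partial D_+\times M$ to
$(t,g_t(x))\in\partial D_-\times M$. Let $\rho$ be a radial function on
$D_+$ equal to zero near the centre and to one near the boundary. Define
a closed two-form on $P$ by
$$
\hat\eta:=
\begin{cases}
\eta+d(\rho\,\theta_\eta)&\text{on }D_+\times M,\\
\eta&\text{on }D_-\times M.
\end{cases}
$$
Consider the section which is constant over $D_+$ and is given over $D_-$
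by a disc spanning the corresponding orbit. By \eqref{Eq:theta}, the
integrals of $\hat\eta$ over its two halves cancel.

The form $\hat\om$ restricts to $\om$ on every fibre. Hence for small
$\varepsilon$ the form $\hat\om+\varepsilon\hat\beta$ is symplectic on
every fibre. It vanishes on $\pi_2(M)$ and has integral zero over the
above section. Lemma \ref{L:coupling} gives
$\int_P(\hat\om+\varepsilon\hat\beta)^{n+1}=0$ for all small
$\varepsilon$. Taking the coefficient of $\varepsilon$ we obtain
$$
\int_P\hat\beta\wedge\hat\om^n=0.
$$

It remains to identify this integral with $T(\mathbf g)$. The integrand
vanishes on $D_-\times M$. On $D_+\times M$ it equals
$$
d(\rho\,\theta_\beta)\wedge\om^n
+d(\rho\,\theta_\om)\wedge\hat\beta\wedge
\sum_{j=0}^{n-1}\hat\om^j\wedge\om^{n-1-j}.
$$
By the Stokes theorem,
$$
0=\int_{S^1\times M}\theta_\beta\wedge\om^n
+\int_{S^1\times M}\theta_\om\wedge\Psi^*\beta\wedge
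\sum_{j=0}^{n-1}(\Psi^*\om)^j\wedge\om^{n-1-j}.
$$
The first integral is $T(\mathbf g)$ by \eqref{Eq:theta}. Since
$\theta_\om$ is a multiple of $dt$ and $g_t^*\om=\om$, the second one is
$$
-n\int_0^1\!\!\int_Mg_t^*\big(H_t\,\beta\wedge\om^{n-1}\big)\,dt
=-\tr(b)\int_0^1\!\!\int_MH_t\,\om^n\,dt=0.
$$
Therefore $T(\mathbf g)=0$.\qed

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:discontinuous}}

Let $(M,\om)$ be symplectically aspherical with $n\geq2$, and let $b$ be a
bounded class with $\tr(b)=0$. By parts (1) and (3) of Theorem
\ref{T:construction}, $\tau_b$ is defined on $\Ham(M,\om)$ and vanishes on
$\Ham(U)$ for every open ball $U$.

Suppose that $M$ contains a closed connected embedded symplectic surface
$S$ with $\langle b,[S]\rangle\neq0$. Given a $C^0$-neighbourhood of the
identity, part (2) provides a function $H_j$ whose whole flow lies in this
neighbourhood and for which $\tau_b(\phi^1_{H_j})\neq0$. Then
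$\tau_b(\phi^k_{H_j})=k\,\tau_b(\phi^1_{H_j})$ is unbounded. So in each
theorem we only have to find the surface $S$, and in Theorem \ref{T:main}
also the class $b$.

For Theorem \ref{T:main}, write $M=\Sigma_1\times\dots\times\Sigma_n$ and
$\om=\om_1+\dots+\om_n$. This manifold is aspherical. Each class $[\om_i]$
is bounded and has trace one. We take $b=[\om_1]-[\om_2]$ and
$S=\Sigma_1\times\{\text{point}\}$.

For Theorem \ref{T:discontinuous}, assume first that $n\geq3$. Then every
integral class in $H_2(M)$ of positive symplectic area is represented by a
connected embedded symplectic surface (Li \cite{Li}). Such classes span
$H_2(M;\R)$, so $b$ is nonzero on one of them.

Now let $n=2$. By Poincar\'e duality, there are symplectic forms $\om'$
arbitrarily close to $\om$ such that $[\om']$ is rational and
$b\,[\om']\neq0$. If $\om'$ is close enough to $\om$, there is an almost
complex structure $J$ compatible with $\om'$ and tamed by $\om$. By
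Donaldson's theorem \cite{Donaldson}, the Poincar\'e duals of large
integral multiples of $[\om']$ are represented by embedded surfaces whose
tangent planes are arbitrarily close to $J$-complex lines. Such a surface
is symplectic for $\om$, and $b$ is nonzero on one of its components.\qed

Our examples depend on the fundamental group, and the argument says
nothing about the following.

\begin{question}
Does the criterion of Entov, Polterovich and Py hold on closed simply
connected symplectic manifolds?
\end{question}

\section{Applications}\label{S:applications}

\subsection{Fluxes of commuting diffeomorphisms}

As in \cite{KKMM}, we first bound a bilinear expression in the fluxes and
then pass to powers.

\begin{proposition}\label{P:commuting}
Let $(M,\om)$ be symplectically aspherical and let $b$ be a bounded class.
Let $\mathbf f$ and $\mathbf g$ be symplectic isotopies whose endpoints
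commute. Then
$$
B_b\big(\Flux(\mathbf f),\Flux(\mathbf g)\big)=0.
$$
\end{proposition}

\begin{proof}
Let $\mathbf h$ and $\mathbf k$ be arbitrary symplectic isotopies. The
flux curve of $\mathbf h*\mathbf k$ consists of the flux curve of
$\mathbf k$, followed by the flux curve of $\mathbf h$ translated by
$\Flux(\mathbf k)$. Hence \eqref{Eq:defect} implies that
\begin{equation}\label{Eq:heisenberg}
\left|T'(\mathbf h*\mathbf k)-T'(\mathbf h)-T'(\mathbf k)
-\tfrac12B_b\big(\Flux(\mathbf h),\Flux(\mathbf k)\big)\right|\leq D.
\end{equation}
Let $a=\Flux(\mathbf f)$ and $a'=\Flux(\mathbf g)$. Applying
\eqref{Eq:heisenberg} to the two concatenations of $\mathbf f$ and
$\mathbf g$, we get
$$
|T'(\mathbf f*\mathbf g)-T'(\mathbf g*\mathbf f)-B_b(a,a')|\leq2D.
$$

These two concatenations have the same endpoint and the same flux. So
$\mathbf f*\mathbf g$ is homotopic to $(\mathbf g*\mathbf f)*\mathbf l$,
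where $\mathbf l$ is a loop of flux zero. Such a loop is homotopic to a
Hamiltonian one (Banyaga \cite{Banyaga}, see also \cite[Chapter 10]{MS}).
Thus $T'(\mathbf l)=0$ by Proposition \ref{P:homotopy} and the proof of
Theorem \ref{T:construction}\,(3). Using Proposition \ref{P:homotopy} and
\eqref{Eq:heisenberg} once more, we obtain
$$
|T'(\mathbf f*\mathbf g)-T'(\mathbf g*\mathbf f)|\leq D.
$$

It follows that $|B_b(a,a')|\leq3D$, where $D$ does not depend on the
isotopies. Replacing $\mathbf f$ by its $k$-fold concatenation gives
$k\,|B_b(a,a')|\leq3D$ for all $k\geq1$, and so $B_b(a,a')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flux}]
Since $[\om]$ is bounded, $M$ is symplectically aspherical and Proposition
\ref{P:commuting} applies. For the class $[\om]$ it reads
$$
0=B_{[\om]}(a,a')=n\,\langle a\,a'\,[\om]^{n-1},[M]\rangle,
$$
which is the first statement. So for any bounded class $b$ the first term
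of $B_b(a,a')$ vanishes. By the proposition the second term vanishes too,
and for $n\geq2$ this is the second statement.
\end{proof}

\subsection{Negatively curved manifolds}

\begin{corollary}\label{C:cup}
Suppose that every class in $H^2(M;\R)$ is bounded, as is the case when
$M$ admits a metric of negative sectional curvature. Suppose also that
$n\leq2$ or that $\om$ is a K\"ahler form. Then the fluxes of any two
commuting elements of $\Symp_0(M,\om)$ have zero cup product in
$H^2(M;\R)$.
\end{corollary}

\begin{proof}
For $n=1$ this is the first statement of Theorem \ref{T:flux}, and it
recovers the result of \cite{KKMM}. For $n\geq2$, the second statement and
Poincar\'e duality give $a\,a'\,[\om]^{n-2}=0$. This finishes the proof if
$n=2$. In the K\"ahler case, multiplication by $[\om]^{n-2}$ is injective
on $H^2(M;\R)$ by the hard Lefschetz theorem.
\end{proof}

\begin{example}
The boundedness assumptions cannot be dropped.
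\begin{enumerate}
\item
Translations of a linear symplectic torus commute, and there are pairs of
them with $a\,a'\,[\om]^{n-1}\neq0$.
\item
On a product of two surfaces of genus at least two the class $[\om]$ is
bounded. The diffeomorphisms $f\times\operatorname{Id}$ and
$\operatorname{Id}\times g$ commute, and $a\,a'\neq0$ whenever $f$ and $g$
have nonzero flux. So the boundedness of $[\om]$ alone is not enough in
Corollary \ref{C:cup}.
\hfill$\diamondsuit$
\end{enumerate}
\end{example}

\end{document}
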